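\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\nZ}{\mathbb{Z}}
\newcommand{\nN}{\mathbb{N}}
\newcommand{\nR}{\mathbb{R}}
\newcommand{\nC}{\mathbb{C}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cellularity of the lowest two-sided ideal: a short proof]{A short proof of the cellularity of the lowest two-sided ideal of an affine Hecke algebra}
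\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guilhot proved that the lowest two-sided ideal of an extended affine Hecke algebra is an affine cell ideal for every positive weight function. We give a short, self-contained proof of this theorem, with the same cellular basis. Its only estimate is obtained by following a straight segment through the fundamental Weyl chamber. No result on cells, on the $\mathbf{a}$-function or on the centre of the Hecke algebra is used.
\end{abstract}

\maketitle

\section{Introduction}

A cellular algebra in the sense of Graham and Lehrer \cite{GL} has a chain of ideals whose layers are matrix algebras with a product twisted by a bilinear form, and its simple modules can be read off from these forms. Koenig and C.~Xi \cite{KX} allowed the matrix entries to lie in a finitely generated commutative algebra. The layers are then called affine cell ideals. They found such a chain in the extended affine Hecke algebras of type $A$, and Guilhot and Miemietz \cite{GM} found one in rank two for generic parameters.

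\medskip

Let $W_e$ be an extended affine Weyl group with a positive weight function, let $\cH$ be its Hecke algebra, and let $w_0$ be the longest element of the finite Weyl group. The elements of $W_e$ having $w_0$ as a length-additive factor form the lowest two-sided cell $c_0$ \cite{Shi,XiBook,Bre}. The Kazhdan--Lusztig elements $C_w$ with $w\in c_0$ span the lowest two-sided ideal $\cM_0$. The main theorem of Guilhot's paper \cite[\S 4.3]{Gui14} states that $\cM_0$ is an affine cell ideal and exhibits a cellular basis.

We know of two proofs. Guilhot's takes as input the fact that $c_0$ is the lowest cell, Shi's parametrisation of $c_0$, and the induction of cells carried out in \cite{Gui08}. This induction rests on a general bound for the structure constants of $\cH$, whose proof takes six lemmas and a separate analysis in type $\tilde C$. Xie \cite[\S 3]{Xie} obtains the theorem from a factorisation of $C_w$, $w\in c_0$, which for equal parameters is due to N.~Xi \cite{Xi} and was reproved by Blasiak \cite{Bla}. Xie uses an estimate of Lusztig \cite{Lus80} and Bremke \cite{Bre} in the periodic module, a positivity argument transferring it to $\cH$, Bernstein's description of the centre, and the expression of the spherical Kazhdan--Lusztig elements by Weyl characters. He treats type $\tilde C$ with unequal end weights separately.

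\medskip

The proof below uses none of these results. It needs only the standard geometry of alcoves and two basic properties of the Kazhdan--Lusztig basis, recalled in Section~\ref{sec-hecke}. Once the root system has been normalised, it is the same for all types and parameters. It has two steps.
\begin{enumerate}
\item We read a reduced expression off a straight segment of dominant direction. Along this segment, a weighted count of positive roots bounds the degree of a product of two standard basis elements (Proposition~\ref{bound}). This one induction gives both the weak and the strict inequality needed to factorise $C_w$ and to see that $\cM_0$ is an ideal.
\item We make $\cH C_{w_0}\cap C_{w_0}\cH$ into a polynomial ring with unit $C_{w_0}$. The factorisation then says that $\cM_0$ is a twisted matrix algebra over this ring (Theorem~\ref{main}).
\end{enumerate}

The simplification lies mainly in the proof of Proposition~\ref{bound}. Its statement is known in substance; see \cite[\S 5.1]{Gui14} and \cite[\S 3]{Xie}. The idea that each fold of a gallery uses up length in the finite Weyl group goes back to Lusztig \cite[\S 4]{Lus80}, and our count of roots is a continuous analogue of the count of directions in \cite{Gui08}. The use of segments is borrowed from the path model \cite{Lit} and from Hecke paths \cite{BGR}. We pass from the bound to the factorisation as in \cite{Xie}, our proof of Shi's parametrisation is close to that in \cite{Bla}, and commutativity comes from Gelfand's trick, as in \cite{Gui14}.

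\section{Affine Weyl groups and alcoves}

\subsection{Weight functions and $L$-weights}
Let $W$ be an irreducible affine Weyl group, acting on the right on a Euclidean space $E$ of dimension $n\geq 1$; our reference is \cite{Bou}. Let $\cF$ be the set of its reflecting hyperplanes, $A_0$ an alcove, $S$ the set of reflections in the walls of $A_0$, and $\ell$ the length function. Fix a positive weight function $L\colon W\to\nN$. This means that $L(s)>0$ for $s\in S$, and that $L(xy)=L(x)+L(y)$ whenever $\ell(xy)=\ell(x)+\ell(y)$. Conjugate generators have the same weight. So we may set $L_H=L(s)$ when the reflection in $H\in\cF$ is conjugate to $s\in S$.

We choose an origin $0\in\overline{A_0}$ and a reduced root system $R\subset E^*$, whose Weyl group $W_0$ is the stabiliser of $0$ in $W$, with the following property.
\begin{itemize}
\item[(R)] Each member of $\cF$ has the form $H_{\al,c}=\{\la\in E\mid \al(\la)=c\}$ with $\al\in R$ and $c\in\nR$. For a given $\al$, the members of largest weight are exactly the $H_{\al,c}$ with $c\in\nZ$.
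\end{itemize}
This largest weight is denoted by $L_\al$. It depends only on the $W_0$-orbit of $\al$.

If parallel hyperplanes always have the same weight, the usual realisation $\cF=\{H_{\al,c}\mid \al\in R,\ c\in\nZ\}$ satisfies (R). Otherwise $W$ has type $\tilde C_n$ (with $\tilde C_1=\tilde A_1$) and the two end nodes have different weights \cite[\S 2]{Bre}. In suitable coordinates $t_1,\dots,t_n$, the set $\cF$ then consists of the three families
$$t_i\pm t_j\in\nZ\quad(i\neq j),\qquad t_i\in\nZ,\qquad t_i\in\tfrac12+\nZ .$$
The weight is constant on each family and is larger on the second than on the third. In this exceptional case we take $R=\{\pm t_i\pm t_j,\ \pm t_i\}$.

Let $\cC^+$ be the open Weyl chamber containing $A_0$, let $R^+$ be the corresponding set of positive roots, and let $\al_1,\dots,\al_n$ be the simple roots. Let $\om_1,\dots,\om_n\in E$ be the dual basis, and put $P=\sum\nZ\om_i$ and $P^+=\sum\nN\om_i$. By (R), $P$ is the set of points $\la$ at which $\sum_{H\ni\la}L_H$ is maximal. These are the $L$-weights of \cite{Gui14}. We write $S_0=S\cap W_0$, $w_0$ for the longest element of $W_0$, and $\si_\al$ for the reflection in $H_{\al,0}$.

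\subsection{Extended affine Weyl groups}
Let $p_\la$ be the translation by $\la\in P$. The group $W_e=W_0\ltimes P$ contains $W$ and preserves $\cF$ and the weights; in the exceptional case $W_e=W$. We have $W_e=\Pi\ltimes W$, where $\Pi$ is the stabiliser of $A_0$. Put $\ell(\pi w)=\ell(w)$ and $L(\pi w)=L(w)$ for $\pi\in\Pi$ and $w\in W$. Then, for $x,y\in W_e$,
\begin{equation}\label{dist}
\ell(xy^{-1})=\#\{H\in\cF\mid H\text{ separates }A_0x\text{ from }A_0y\}.
\end{equation}

The involution $\nu=-w_0$ of $E$ preserves $\cF$, the weights and $A_0$, and it permutes the $\om_i$. Conjugation by $\nu$ is therefore an automorphism of $W_e$ preserving $S$, $\Pi$ and $L$. We denote it by $\nu$ as well. It satisfies
\begin{equation}\label{nu}
p_\la w_0=w_0\,p_{\nu(\la)}^{-1}\qquad\text{and}\qquad \nu(p_\la w_0)=p_{\nu(\la)}w_0=(p_\la w_0)^{-1}.
\end{equation}

Consider the box $\cU=\{\la\in E\mid 0<\al_i(\la)<1\text{ for all }i\}$, which contains $A_0$, and put
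$$X_0=\{x\in W_e\mid A_0x\subset\cC^+\},\qquad \bB_0=\{z\in W_e\mid A_0z\subset\cU\}.$$
By \eqref{dist}, $x\in X_0$ if and only if $\ell(xs)>\ell(x)$ for all $s\in S_0$. So $X_0$ is the set of minimal representatives of the cosets $xW_0$. Every alcove lies in exactly one translate $\cU+\la$ with $\la\in P$, and it lies in $\cC^+$ if and only if $\la\in P^+$. Hence:
\begin{equation}\label{tile}
\text{each $w\in W_e$ is uniquely $zp_\la$ with $z\in\bB_0$, $\la\in P$, and $w\in X_0\iff\la\in P^+$.}
\end{equation}
In particular an element of $\bB_0$ is determined by its linear part, and $|\bB_0|=|W_0|$.

\subsection{The lowest two-sided cell}
We define
$$c_0=\{xw_0y^{-1}\mid x,y\in W_e,\ \ell(xw_0y^{-1})=\ell(x)+\ell(w_0)+\ell(y)\}.$$
We shall not need to know that this set is a cell. The following description is due to Shi \cite{Shi}.

\begin{Lem}\label{param}
The map $(z,\tau,z')\mapsto zp_\tau w_0z'^{-1}$ is a bijection from $\bB_0\times P^+\times\bB_0$ onto $c_0$.
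\end{Lem}

\begin{proof}
We first show that $c_0=X_0w_0X_0^{-1}$. If the lengths add in $xw_0y^{-1}$, they add in $xw_0$ and in $yw_0$, so $x,y\in X_0$. Conversely, let $x,y\in X_0$. A hyperplane $H_{\al,c}$ with $\al\in R^+$ that separates $A_0$ from $A_0x$ has $c>0$. It therefore does not separate $A_0$ from $A_0yw_0\subset-\cC^+$. By \eqref{dist},
$$\ell(xw_0y^{-1})=\ell(x)+\ell(yw_0)=\ell(x)+\ell(w_0)+\ell(y).$$
By \eqref{nu} we have $(zp_\tau)w_0(z'p_{\tau'})^{-1}=zp_{\tau+\nu(\tau')}w_0z'^{-1}$, so \eqref{tile} shows that the image of our map is $c_0$.

Now let $w=zp_\tau w_0z'^{-1}$, and write $z'=vp_\la$ with $v\in W_0$. The point $\la=0z'$ lies in $\overline{A_0z'}\subset\overline{\cC^+}$. Thus
$$A_0w\subset(-\cC^+)z'^{-1}=(-\cC^+-\la)v^{-1}\subset(-\cC^+)v^{-1}.$$
So the Weyl chamber containing $A_0w$ determines $v$, and hence $z'$. Then $w$ determines $zp_\tau$, and hence $z$ and $\tau$ by \eqref{tile}.
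\end{proof}

The triples with $z'=1$ give $X_0w_0$, and those with $z=1$ give $w_0X_0^{-1}$. Consequently
\begin{equation}\label{sets}
c_0=X_0w_0\bB_0^{-1}=\bB_0w_0X_0^{-1}\qquad\text{and}\qquad X_0w_0\cap w_0X_0^{-1}=\{p_\tau w_0\mid\tau\in P^+\}.
\end{equation}

\section{Kazhdan--Lusztig theory}

\subsection{The Hecke algebra and the Kazhdan--Lusztig basis}\label{sec-hecke}
Let $\cA=\nC[q,q^{-1}]$; everything below holds equally over $\nZ[q,q^{-1}]$. Put $\xi_s=q^{L(s)}-q^{-L(s)}$ for $s\in S$. The Hecke algebra $\cH$ has an $\cA$-basis $(T_w)_{w\in W_e}$, with $T_xT_y=T_{xy}$ if $\ell(xy)=\ell(x)+\ell(y)$, and
$$T_sT_w=T_{sw}+\xi_sT_w\qquad\text{if $s\in S$ and $\ell(sw)<\ell(w)$.}$$
The bar involution is the ring automorphism given by $q\mapsto q^{-1}$ and $T_w\mapsto T_{w^{-1}}^{-1}$. For $d\in\nZ$ let
$$\cH_{\leq d}=\bigoplus_{w\in W_e}q^d\,\nZ[q^{-1}]\,T_w,\qquad \cH_{<0}=\cH_{\leq-1}.$$
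We use the following facts \cite[Theorems 5.2 and 6.6]{Lus03}, which pass from $W$ to $W_e$ on setting $C_{\pi w}=T_\pi C_w$.
\begin{itemize}
\item[(K1)] For each $w$ there is a unique bar-invariant element $C_w\in T_w+\cH_{<0}$. The difference $C_w-T_w$ involves only $T_y$ with $\ell(y)<\ell(w)$, so the $C_w$ form a basis of $\cH$.
\item[(K2)] Let $s\in S$. If $\ell(sw)<\ell(w)$ then $T_sC_w=q^{L(s)}C_w$, and if $\ell(ws)<\ell(w)$ then $C_wT_s=q^{L(s)}C_w$.
\end{itemize}
Let $\flat$ be the $\cA$-linear anti-automorphism $T_w\mapsto T_{w^{-1}}$, and $\nu$ the $\cA$-linear automorphism $T_w\mapsto T_{\nu(w)}$. Both commute with the bar involution and preserve $\cH_{<0}$. So $C_w^\flat=C_{w^{-1}}$ and $\nu(C_w)=C_{\nu(w)}$. From now on we write $C=C_{w_0}$.

Let $x\in X_0$ and $C_{xw_0}=\sum_u \gamma_uT_u$. By (K2), $\gamma_{us}=q^{L(s)}\gamma_u$ whenever $s\in S_0$ and $\ell(us)>\ell(u)$. Hence $\gamma_{x'v}=q^{L(v)-L(w_0)}\gamma_{x'w_0}$ for $x'\in X_0$ and $v\in W_0$. Together with (K1), first for $x=1$ and then in general, this gives
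\begin{equation}\label{defP}
C=\sum_{v\in W_0}q^{L(v)-L(w_0)}T_v\qquad\text{and}\qquad C_{xw_0}=\bP(x)\,C,
\end{equation}
where
$$\bP(x)=T_x+\sum_{x'\in X_0,\ \ell(x')<\ell(x)}\mathsf{p}_{x',x}T_{x'},\qquad \mathsf{p}_{x',x}=\gamma_{x'w_0}\in q^{-1}\nZ[q^{-1}].$$
The $\mathsf{p}_{x',x}$ are the relative Kazhdan--Lusztig polynomials of \cite[\S 3.4]{Gui14}. Since $T_vC=q^{L(v)}C$ for $v\in W_0$, the elements $T_xC$ with $x\in X_0$ span $\cH C$. By unitriangularity, and then by applying $\flat$, we get
\begin{equation}\label{sph}
\cH C=\langle C_w\mid w\in X_0w_0\rangle_\cA\qquad\text{and}\qquad C\cH=\langle C_w\mid w\in w_0X_0^{-1}\rangle_\cA.
\end{equation}

\subsection{Multiplication of the standard basis}
For $\la\in E$ put
$$N(\la)=\sum_{\beta\in R^+,\ \beta(\la)>0}L_\beta .$$
This function is constant on each alcove $A$, and we write $N(A)$ for its value there.

\begin{Lem}\label{count}
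Let $\la\in E$ and $\al\in R^+$.
\begin{enumerate}
\item If $\mu\in\cC^+$, then $N(\la-\mu)\leq N(\la)$.
\item If $\al(\la)>0$, then $N(\la\si_\al)\leq N(\la)-L_\al$.
\item If $\al(\la)>0$ and $\al$ is not simple, then $N(\la)>L_\al$.
\item If $\la\in\cC^+v$ with $v\in W_0$, then $N(\la)=L(w_0)-L(v)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (1) is clear.

(2) For $\beta\in R^+$ let $\beta'=\beta-c_\beta\al$ be its image under $\si_\al$, so that $\beta(\la\si_\al)=\beta'(\la)$. The map $\beta\mapsto\beta'$ permutes $\{\beta\in R^+\mid\beta'\in R^+\}$ and preserves weights. So this set contributes equally to $N(\la\si_\al)$ and $N(\la)$. Any other $\beta\in R^+$ has $c_\beta>0$, whence $\beta(\la\si_\al)<\beta(\la)$. If it is counted in $N(\la\si_\al)$, it is therefore counted in $N(\la)$. One of these other roots is $\al$, which is counted in $N(\la)$ only.

(3) As $\al$ is a sum of simple roots, some simple root is also positive at $\la$.

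(4) The number $L(v)$ is the total weight of the hyperplanes separating $A_0$ from $A_0v$. These are the $H_{\beta,0}$ with $\beta\in R^+$ and $\beta(\la)<0$, and $H_{\beta,0}$ has weight $L_\beta$ by (R). In particular $L(w_0)=\sum_{\beta\in R^+}L_\beta$.
\end{proof}

The idea of the next proof is to move a point $m$ in a dominant direction and to watch $N(d-m)$, where $d$ is a point of $A_0u$. Moving $m$ never increases this number. Each factor $\xi_s$ in the product comes with a reflection of $d$, which lowers the number by at least $L(s)$.

\begin{Prop}\label{bound}
Let $x\in X_0$. Put $\eps=1$ if $x\in\bB_0$, and $\eps=0$ otherwise. Then
$$T_xT_{u^{-1}}-T_{xu^{-1}}\in\cH_{\leq N(A_0u)-\eps}\qquad\text{for all }u\in W_e.$$
\end{Prop}

\begin{proof}
The pairs $(a,a')\in A_0\times A_0x$ with $a'-a\in\cC^+$ form an open set. It is not empty, since $a$ may be taken close to $0$. Choose such a pair for which no point of the segment $[a,a']$ lies on two members of $\cF$. Going from $a$ to $a'$, the segment crosses $k=\ell(x)$ hyperplanes $H_1,\dots,H_k$, at points $m_1,\dots,m_k$. Put $m_0=0$. Then
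$$m_i-m_{i-1}\in\cC^+\qquad(1\leq i\leq k).$$
Let $r_i$ be the reflection in $H_i$ and let $x_i=r_1\cdots r_i$, with $x_0=1$. The segment passes through the alcoves $A_0x_0,\dots,A_0x_k$, which form a minimal gallery. So $x_i=s_ix_{i-1}$ for some $s_i\in S$ with $L(s_i)=L_{H_i}$, and $x=\pi s_k\cdots s_1$ is a reduced expression for some $\pi\in\Pi$. Set
$$D_i(u)=T_{xx_i^{-1}}T_{x_iu^{-1}}-T_{xu^{-1}}.$$
We show by descending induction on $i$ that
\begin{equation}\label{ind}
D_i(u)\in\cH_{\leq N(au-m_i)-\eps}\qquad\text{for all }u\in W_e.
\end{equation}
The case $i=0$ is the proposition. The case $i=k$ holds because $D_k(u)=0$.

Assume \eqref{ind} for some $i\geq1$. Fix $u$ and put $\la=au-m_i$. By Lemma~\ref{count}(1), $N(\la)\leq N(au-m_{i-1})$. So it suffices to prove that $D_{i-1}(u)\in\cH_{\leq N(\la)-\eps}$. We have
$$D_{i-1}(u)=T_{xx_i^{-1}}\,T_{s_i}T_{x_{i-1}u^{-1}}-T_{xu^{-1}}.$$
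Let $\al\in R^+$ be the root that is constant on $H_i$. It increases along the segment, and $\al(\la)\neq0$ because $au\notin H_i$.

If $\al(\la)<0$, then $A_0u$ and $A_0x_{i-1}$ lie on the same side of $H_i$. By \eqref{dist}, $\ell(x_iu^{-1})>\ell(x_{i-1}u^{-1})$. Hence $D_{i-1}(u)=D_i(u)$, and we are done.

If $\al(\la)>0$, then $\ell(x_iu^{-1})<\ell(x_{i-1}u^{-1})$. Since $x_{i-1}u^{-1}=x_i(ur_i)^{-1}$, we obtain
$$D_{i-1}(u)=D_i(u)+\xi_{s_i}D_i(ur_i)+\xi_{s_i}T_{xr_iu^{-1}}.$$
We check that each of the three terms lies in $\cH_{\leq N(\la)-\eps}$. For the first, this is \eqref{ind}. For the second, $r_i$ fixes $m_i$, so $aur_i-m_i=\la\si_\al$. By \eqref{ind} and Lemma~\ref{count}(2), its degree is at most
$$L_{H_i}+N(\la\si_\al)-\eps\leq L_\al+N(\la\si_\al)-\eps\leq N(\la)-\eps .$$
The third term has degree
$$L_{H_i}\leq L_\al\leq N(\la),$$
and it remains to see that one of these two inequalities is strict when $x\in\bB_0$. In that case $m_i\in[a,a']\subset\cU$. If $\al$ is simple, then $0<\al(m_i)<1$, so the first inequality is strict by (R). If $\al$ is not simple, the second is strict by Lemma~\ref{count}(3).
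\end{proof}

\subsection{The lowest two-sided ideal}
Let $\cM_0=\langle C_w\mid w\in c_0\rangle_\cA$. We now deduce the factorisation of \cite{Xi,Bla,Xie}.

\begin{Prop}\label{fact}
Let $x,y\in X_0$. The element $\bP(x)C\bP(y)^\flat$ is bar-invariant, lies in $\cH_{\leq0}$, and is congruent to $T_xCT_{y^{-1}}$ modulo $\cH_{<0}$. If $x$ or $y$ belongs to $\bB_0$, then
$$\bP(x)\,C\,\bP(y)^\flat=C_{xw_0y^{-1}}.$$
\end{Prop}

\begin{proof}
The elements $C$, $\bP(x)C=C_{xw_0}$ and $C\bP(y)^\flat=C_{w_0y^{-1}}$ are bar-invariant. Hence
$$\overline{\bP(x)C\bP(y)^\flat}=\bP(x)\,C\,\overline{\bP(y)^\flat}=\bP(x)\,C\,\bP(y)^\flat.$$
For $v\in W_0$ we have $A_0yv\subset\cC^+v$ and $T_{v^{-1}}T_{y^{-1}}=T_{(yv)^{-1}}$. So \eqref{defP} and Lemma~\ref{count}(4) give
\begin{equation}\label{sum}
T_xCT_{y^{-1}}=\sum_{v\in W_0}q^{-N(A_0yv)}\,T_xT_{(yv)^{-1}},
\end{equation}
where $N(A_0yv)$ is zero for $v=w_0$ and positive otherwise. By Proposition~\ref{bound}, each summand lies in $\cH_{\leq0}$. This holds for all $x,y\in X_0$, and all the $\mathsf{p}_{x',x}$ and $\mathsf{p}_{y',y}$ lie in $q^{-1}\nZ[q^{-1}]$. Expanding $\bP(x)$ and $\bP(y)^\flat$ now proves the first assertion.

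If $x\in\bB_0$, Proposition~\ref{bound} shows that \eqref{sum} is congruent to $T_{xw_0y^{-1}}$ modulo $\cH_{<0}$, and (K1) gives the formula. The case $y\in\bB_0$ follows by applying $\flat$.
\end{proof}

\begin{Cor}\label{ideal}
We have $\cM_0=\cH C\cH$. Moreover, for $z,z'\in\bB_0$ and $\tau\in P^+$,
\begin{equation}\label{triple}
C_{zp_\tau w_0z'^{-1}}=\bP(z)\,C_{p_\tau w_0}\,\bP(z')^\flat .
\end{equation}
\end{Cor}

\begin{proof}
By \eqref{sets}, \eqref{sph} and Proposition~\ref{fact},
$$\cM_0=\sum_{z\in\bB_0}\cH C\,\bP(z)^\flat=\sum_{z\in\bB_0}\bP(z)\,C\cH .$$
So $\cM_0$ is a two-sided ideal that contains $C$ and is contained in $\cH C\cH$. Next, write $p_\tau w_0z'^{-1}=w_0y^{-1}$ with $y=z'p_{\nu(\tau)}\in X_0$. Proposition~\ref{fact}, applied to the pairs $(z,y)$ and $(p_\tau,z')$, gives $C_{zw_0y^{-1}}=\bP(z)C_{w_0y^{-1}}$ and $C_{w_0y^{-1}}=C_{p_\tau w_0}\bP(z')^\flat$.
\end{proof}

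\begin{Rem}
The origin has to be an $L$-weight, here as in \cite{Gui14}. In type $\tilde A_1$, with $S=\{s,t\}$ and $d=L(s)-L(t)>0$, one computes $C_sC_tC_s=C_{sts}+(q^d+q^{-d})C_s$. So $\cM_0$ would not be an ideal if we took $w_0=t$.
\end{Rem}

\section{On the cellular structure}

\subsection{Affine cell ideals}
Let $B$ be a finitely generated commutative $\cA$-algebra with an $\cA$-algebra involution $\nu$. Let $V$ be a free $\cA$-module of finite rank and $\varphi\colon V\times V\to B$ a bilinear map. Unmarked tensor products are over $\cA$. The algebra $\mathbb{A}(V,B,\varphi)$ is $V\otimes B\otimes V$ with the product
$$(v_1\otimes b\otimes v_2)(v_3\otimes b'\otimes v_4)=v_1\otimes b\,\varphi(v_2,v_3)\,b'\otimes v_4 .$$
Guilhot works with the following formulation, taken from \cite[Proposition 2.3]{KX}.

\begin{Def}
A two-sided ideal $J$ of $\cH$ is an \emph{affine cell ideal} with respect to $\flat$ if, for some such data and some $\cH$-bimodule structure on $V\otimes B\otimes V$, there is an isomorphism $\mathbb{A}(V,B,\varphi)\to J$ of algebras and of bimodules under which $\flat$ corresponds to $v\otimes b\otimes v'\mapsto v'\otimes\nu(b)\otimes v$.
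\end{Def}

In the original definition \cite[Definition 2.1]{KX}, the bimodule is required to be $(V\otimes B)\otimes_B(B\otimes V)$, where $V\otimes B$ is an $\cH$-$B$-bimodule and $B\otimes V$ is its mirror image under the involutions. We obtain this as well.

\subsection{The algebra $\cM_+$ and the elements $\bP(\tau)$}
For $f=hC\in\cH C$ and $g=Ch'\in C\cH$, set
$$f*g=hCh'=hg=fh'.$$
The last two expressions show that this depends on neither $h'$ nor $h$. They also show that $\cM_+=\cH C\cap C\cH$ is closed under $*$, with unit $C$. For $f=hC$, $g=Ch'$ and $f'$ in $\cM_+$, both $(f*f')*g$ and $f*(f'*g)$ equal $hf'h'$. So $(\cM_+,*)$ is an associative algebra, and
\begin{equation}\label{sandwich}
f\,h''g=f*(Ch''C)*g\qquad(f,g\in\cM_+,\ h''\in\cH).
\end{equation}
By \eqref{sets} and \eqref{sph}, the elements $C_{p_\tau w_0}$ with $\tau\in P^+$ form a basis of $\cM_+$.

From now on $B$ is the monoid algebra $\cA[P^+]$, with basis $(e^\tau)$ and involution $\nu(e^\tau)=e^{\nu(\tau)}$. It is the polynomial ring in $e^{\om_1},\dots,e^{\om_n}$. For $\tau=\sum k_i\om_i\in P^+$ we put, following \cite{Gui14},
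$$\bP(\tau)=\bP(p_{\om_1})^{k_1}\cdots\bP(p_{\om_n})^{k_n}.$$
This element should not be confused with $\bP(p_\tau)$.

\begin{Prop}\label{poly}
The linear map $\theta\colon B\to(\cM_+,*)$ given by $e^\tau\mapsto\bP(\tau)C$ is an isomorphism of algebras, and $\theta(b)^\flat=\theta(\nu(b))$ for all $b\in B$.
\end{Prop}

\begin{proof}
An anti-automorphism of $\cH$ that fixes $C$ preserves $\cM_+$ and reverses $*$. This applies to $\flat$ and to $\nu\circ\flat$. By \eqref{nu}, $\nu\circ\flat$ fixes every $C_{p_\tau w_0}$, so it is the identity on $\cM_+$. Hence $(\cM_+,*)$ is commutative, and there is a homomorphism $B\to\cM_+$ with $e^{\om_i}\mapsto C_{p_{\om_i}w_0}$. This homomorphism is $\theta$, because $C_{p_{\om_i}w_0}*g=\bP(p_{\om_i})g$.

For $\tau,\tau'\in P^+$ and $a\in A_0$, no positive root decreases along the broken line $a$, $a+\tau$, $a+\tau+\tau'$. So this line crosses no hyperplane twice, and $\ell(p_{\tau+\tau'})=\ell(p_\tau)+\ell(p_{\tau'})$. It follows that $\bP(\tau)C$ is $T_{p_\tau w_0}$ plus terms of smaller length. As it lies in $\cM_+$, it equals $C_{p_\tau w_0}$ plus a combination of the $C_{p_\mu w_0}$ with $\mu\in P^+$ and $\ell(p_\mu)<\ell(p_\tau)$. Thus $\theta$ is bijective.

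Finally, $b\mapsto\theta(b)^\flat$ and $b\mapsto\theta(\nu(b))$ are algebra homomorphisms, and they agree on the $e^{\om_i}$ by \eqref{nu}.
\end{proof}

\subsection{Main result}
Let $V$ be the free $\cA$-module with basis $(v_z)_{z\in\bB_0}$. For $z,z'\in\bB_0$, the element $C_{w_0z^{-1}}C_{z'w_0}=C\bP(z)^\flat\bP(z')C$ lies in $\cM_+$. So we may define
$$\varphi(v_z,v_{z'})=\theta^{-1}\big(C_{w_0z^{-1}}C_{z'w_0}\big).$$
Let $\Phi\colon\mathbb{A}(V,B,\varphi)\to\cH$ be the linear map given by
$$\Phi(v_z\otimes e^\tau\otimes v_{z'})=\bP(z)\,\bP(\tau)\,C_{w_0}\,\bP(z')^\flat .$$
This is the map of \cite[\S 4.3]{Gui14}, where $\bP(z')^\flat$ is written $\bP_R(z'^{-1})$.

\begin{Th}[Guilhot]\label{main}
For every positive weight function, $\cM_0$ is an affine cell ideal of $\cH$. In detail:
\begin{enumerate}
\item $\Phi$ is an isomorphism of $\cA$-algebras from $\mathbb{A}(V,B,\varphi)$ onto $\cM_0$.
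\item $\Phi$ is an isomorphism of $\cH$-bimodules, for the structure on $V\otimes B\otimes V$ induced by an $\cH$-$B$-bimodule structure on $V\otimes B\cong\cH C$ and its mirror image on $B\otimes V\cong C\cH$.
\item $\Phi(v\otimes b\otimes v')^\flat=\Phi(v'\otimes\nu(b)\otimes v)$ for all $v,v'\in V$ and $b\in B$.
\end{enumerate}
\end{Th}

\begin{proof}
By Corollary~\ref{ideal}, $\cM_0$ is a two-sided ideal. For $b\in B$ we have
$$\Phi(v_z\otimes b\otimes v_{z'})=\bP(z)\,\theta(b)\,\bP(z')^\flat .$$

(1) The elements $v_z\otimes\theta^{-1}(C_{p_\tau w_0})\otimes v_{z'}$ form a basis of $V\otimes B\otimes V$. By \eqref{triple} and Lemma~\ref{param}, $\Phi$ maps this basis bijectively onto the basis $(C_w)_{w\in c_0}$ of $\cM_0$. By \eqref{sandwich} and Proposition~\ref{poly},
$$\theta(b)\,\bP(z_2)^\flat\bP(z_3)\,\theta(b')=\theta\big(b\,\varphi(v_{z_2},v_{z_3})\,b'\big).$$
Multiplying by $\bP(z_1)$ on the left and by $\bP(z_4)^\flat$ on the right shows that $\Phi$ is multiplicative.

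(2) By \eqref{sph} and by \eqref{triple} with $z'=1$, the map $v_z\otimes b\mapsto\bP(z)\theta(b)$ identifies $V\otimes B$ with $\cH C$. Right multiplication by $b'\in B$ becomes $f\mapsto f*\theta(b')$, which commutes with the left action of $\cH$. In the same way $b\otimes v_z\mapsto\theta(b)\bP(z)^\flat$ identifies $B\otimes V$ with $C\cH$, and $\flat\colon\cH C\to C\cH$ becomes $v\otimes b\mapsto\nu(b)\otimes v$. Under these identifications $\Phi$ is the map
$$\cH C\otimes_BC\cH\longrightarrow\cM_0,\qquad f\otimes g\longmapsto f*g,$$
which commutes with both actions of $\cH$.

(3) This follows from $\theta(b)^\flat=\theta(\nu(b))$.
\end{proof}

\section{On the cellular basis}

Guilhot also shows that the cellular basis has integer coordinates in the Kazhdan--Lusztig basis \cite[\S 5]{Gui14}. This follows from Proposition~\ref{fact} too, together with their sign.

\begin{Cor}
There are integers $n_{\tau,\mu}\geq0$ such that, for all $z,z'\in\bB_0$ and $\tau\in P^+$,
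$$\Phi(v_z\otimes e^\tau\otimes v_{z'})=\sum_{\mu\in P^+}n_{\tau,\mu}\,C_{zp_\mu w_0z'^{-1}}.$$
\end{Cor}

\begin{proof}
The coefficients of a product $T_xT_w$ are polynomials in the $\xi_s$ with coefficients in $\nN$. So those that are not zero have a positive leading term in $q$. Each summand of \eqref{sum} lies in $\cH_{\leq0}$, and is therefore congruent modulo $\cH_{<0}$ to an element of $\sum\nN T_w$. By the uniqueness in (K1), a bar-invariant element of $\cH_{<0}$ is zero. Proposition~\ref{fact} now gives
$$C_{xw_0}*C_{w_0y^{-1}}=\bP(x)C\bP(y)^\flat\in\sum_w\nN\,C_w\qquad(x,y\in X_0).$$
Hence $\sum_{\mu\in P^+}\nN\,C_{p_\mu w_0}$ is closed under $*$, and so it contains $\theta(e^\tau)$. We conclude by \eqref{triple}.
\end{proof}

Finer information on the $n_{\tau,\mu}$ is not part of Theorem~\ref{main} and is not reproved here. Guilhot \cite[\S 6]{Gui14} counts them by paths in type $A$, and Xie \cite[\S 3]{Xie} relates them to tensor products of fundamental representations.

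\begin{thebibliography}{99}

\bibitem{BGR} N.~Bardy-Panse, S.~Gaussent and G.~Rousseau, \emph{Iwahori--Hecke algebras for Kac--Moody groups over local fields}, Pacific J. Math. 285 (2016), 1--61.

\bibitem{Bla} J.~Blasiak, \emph{A factorization theorem for affine Kazhdan--Lusztig basis elements}, arXiv:0908.0340.

\bibitem{Bou} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4--6}, Hermann, Paris, 1968.

\bibitem{Bre} K.~Bremke, \emph{On generalized cells in affine Weyl groups}, J. Algebra 191 (1997), 149--173.

\bibitem{GL} J.~J.~Graham and G.~I.~Lehrer, \emph{Cellular algebras}, Invent. Math. 123 (1996), 1--34.

\bibitem{Gui08} J.~Guilhot, \emph{On the lowest two-sided cell in affine Weyl groups}, Represent. Theory 12 (2008), 327--345; arXiv:math/0703764.

\bibitem{Gui14} J.~Guilhot, \emph{Cellularity of the lowest two-sided ideal of an affine Hecke algebra}, Adv. Math. 255 (2014), 525--561; arXiv:1302.5204.

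\bibitem{GM} J.~Guilhot and V.~Miemietz, \emph{Affine cellularity of affine Hecke algebras of rank two}, Math. Z. 271 (2012), 373--397.

\bibitem{KX} S.~Koenig and C.~Xi, \emph{Affine cellular algebras}, Adv. Math. 229 (2012), 139--182.

\bibitem{Lit} P.~Littelmann, \emph{A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras}, Invent. Math. 116 (1994), 329--346.

\bibitem{Lus80} G.~Lusztig, \emph{Hecke algebras and Jantzen's generic decomposition patterns}, Adv. Math. 37 (1980), 121--164.

\bibitem{Lus03} G.~Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monograph Series 18, Amer. Math. Soc., 2003.

\bibitem{Shi} J.-Y.~Shi, \emph{A two-sided cell in an affine Weyl group}, I and II, J. London Math. Soc. (2) 36 (1987), 407--420, and 37 (1988), 253--264.

\bibitem{Xi} N.~Xi, \emph{The based ring of the lowest two-sided cell of an affine Weyl group}, I, J. Algebra 134 (1990), 356--368; II, Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994), 47--61.

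\bibitem{XiBook} N.~Xi, \emph{Representations of affine Hecke algebras}, Lecture Notes in Math. 1587, Springer, 1994.

\bibitem{Xie} X.~Xie, \emph{The based ring of the lowest generalized two-sided cell of an extended affine Weyl group}, J. Algebra 477 (2017), 1--28; arXiv:1403.3213.

\end{thebibliography}

\end{document}
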